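\documentclass[11pt]{article}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem*{thmgeo}{Theorem~\ref{thm:geodesic}}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{eg}[thm]{Example}
\newtheorem{rmk}[thm]{Remark}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Zt}{\widetilde{\mathbb{Z}}}
\newcommand{\Br}{\mathrm{Bar}}
\newcommand{\Hur}{\mathrm{Hur}}
\newcommand{\Conf}{\mathrm{Conf}}
\newcommand{\Geod}{\mathrm{Geod}}
\newcommand{\Tor}{\mathrm{Tor}}
\newcommand{\Sym}{\mathrm{Sym}}
\newcommand{\St}{\mathrm{St}}
\newcommand{\sgn}{\mathrm{sgn}}
\newcommand{\ab}{\mathrm{ab}}

\title{Iterated magnitude homology and Hurwitz spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

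\begin{document}
\maketitle

\begin{abstract}
Iterated magnitude homology, introduced by Roff, is an invariant of groups with a conjugation-invariant norm which takes account of both the multiplication and the metric. In positive length gradings it has been known only up to degree 2. This paper describes it in every degree, for every normed group, as the equivariant homology of compactified Hurwitz spaces. We derive a closed formula in degree 3 for all normed groups. We also derive closed formulae in all degrees for non-branching geodesic norms, which include all bi-invariant Riemannian metrics, and, rationally, for all abelian normed groups. For finite groups the theory categorifies the conjugacy growth series, and for symmetric groups it contains the cohomology of moduli spaces of Riemann surfaces.
\end{abstract}

\tableofcontents

\section{Introduction}

A group with a conjugation-invariant norm is at once an algebraic object and a metric space, and each aspect has its own homology theory. The multiplication is studied by group homology. The metric is studied by \emph{magnitude homology}, defined for graphs by Hepworth and Willerton \cite{HW} and for enriched categories by Leinster and Shulman \cite{LS}. Magnitude homology is graded by a real length as well as by degree. It reflects the topology of metric intervals \cite{KY} and the failure of geodesics to be unique \cite{Gomi}, and it can be expressed as a Tor functor \cite{AI}.

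Roff \cite{Roff} combined the two theories. Treating a normed group \(G\) as a one-object category enriched in metric spaces, she applied the magnitude nerve twice to obtain the \emph{iterated magnitude homology} \(MH_k^\ell(G)\). Her main theorem on normed groups says that length \(0\) recovers group homology, while in length \(\ell>0\) the groups \(MH_0^\ell\) and \(MH_1^\ell\) vanish and \(MH_2^\ell\) is free on the conjugacy classes of indecomposable elements of norm \(\ell\). As far as we know, nothing has been proved in positive length beyond degree 2. For a Lie group with a bi-invariant Riemannian metric, which has no indecomposable elements, all the groups so far computed in positive length are zero.

To go further we use an object from a different subject. A \emph{Hurwitz space} parametrizes finite subsets of the plane together with a monodromy in \(G\). Ellenberg, Tran and Westerland \cite{ETW} computed the homology of such spaces by a bar construction, using the cells of Fox and Neuwirth \cite{FN}. Bianchi \cite{Bia1} constructed Hurwitz spaces in which points are allowed to collide, identified their cellular chains with a double bar construction, and used them to model moduli spaces of Riemann surfaces \cite{Bia2}.

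This paper shows that iterated magnitude homology is the equivariant homology of Bianchi's spaces. Let \(X_g^\ell\) be the space of finite subsets of an open square, labelled by elements of \(G\) whose product is \(g\) and whose norms sum to \(\ell\), with a basepoint added at infinity. Points may collide when the norm of the product of their labels is the sum of their norms. For every normed group, every \(\ell>0\) and every \(k\), we prove that
\[MH_k^\ell(G)\cong\bigoplus_{[g]}\widetilde H_k^{C(g)}(X_g^\ell),\]
where the sum is over conjugacy classes and \(C(g)\) is the centralizer (Theorem~\ref{thm:main}). Roff's theorem is the case \(k\le2\), and we extract an equally explicit formula for \(k=3\) (Theorem~\ref{thm:three}).

For two large classes of groups we evaluate the right-hand side in all degrees. Suppose the metric is geodesic and its geodesics do not branch, as in the Riemannian case. Then
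\[MH_k^\ell(G)\cong\bigoplus_{n\ge1}H_{k-2n-1}\bigl(G\times B_n;\ \St_n\otimes\sgn\otimes(V^{\otimes n})^\ell\bigr),\]
where \(B_n\) is the braid group, \(\St_n\) is its dualizing module, and \(V\) is spanned by differences of geodesics with common endpoints (Theorem~\ref{thm:geodesic}). This is the iterated counterpart of Gomi's computation of ordinary magnitude homology \cite{Gomi}. It implies that \(MH_3\) and \(MH_4\) together determine the injectivity radius and the diameter of a compact connected Lie group. Secondly, for an abelian group with an arbitrary norm, we express the rational iterated theory in terms of the ordinary one (Theorem~\ref{thm:abelian}).

For a finite group, the Euler characteristic of \(MH_\bullet^\ell(G)\) turns out to be the number of conjugacy classes of norm \(\ell\) (Theorem~\ref{thm:finite}). We do not obtain a closed formula for the individual homology groups of every normed group, and Theorem~\ref{thm:moduli} shows what such a formula would involve. For the symmetric groups alone, it would determine the unstable cohomology of the moduli spaces \(\mathfrak M_{m,1}\) in every genus \(m\).

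Finally we treat partially ordered groups, for which Roff computed degrees 0 and 1. A short argument gives all degrees (Theorem~\ref{thm:ordered}).

\paragraph{The structure of the paper}
Section~\ref{sec:normed} recalls the definition of iterated magnitude homology. Section~\ref{sec:bar} reviews the double bar construction and its relation to braid groups; that material is adapted from \cite{Bia1,ETW}. The main theorem and the formula in degree 3 are proved in Section~\ref{sec:hurwitz}. Sections~\ref{sec:finite}--\ref{sec:abelian} treat finite groups, geodesic groups, and abelian and partially ordered groups in turn. The proof of the formula for geodesic groups is given in Appendix~\ref{sec:proof}.

\section{Normed groups}\label{sec:normed}

A \textbf{normed group} is a group \(G\) with a function \(|-|\colon G\to[0,\infty)\), vanishing exactly at the identity \(e\), such that \(|gh|\le|g|+|h|\) and \(|g^h|=|g|\), where \(g^h=h^{-1}gh\). We do not assume that \(|g^{-1}|=|g|\). The associated metric \(d(g,h)=|g^{-1}h|\) is invariant under left and right translation. An element \(g\ne e\) is \textbf{indecomposable} if it cannot be written as \(xy\) with \(x,y\neq e\) and \(|g|=|x|+|y|\).

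A \textbf{column} is a tuple \((g_0,\ldots,g_q)\) in \(G\), and its \textbf{length} is \(\sum_i d(g_{i-1},g_i)\). The magnitude nerve of the metric space \(G\) is the simplicial abelian group \(M\) in which \(M_q\) is free on these columns. A face map deletes an entry if that preserves the length, and is zero otherwise; a degeneracy repeats an entry.

The group structure makes \(M\) a simplicial ring. The product of two columns is their entrywise product if the length of the latter is the sum of their lengths, and is zero otherwise. The augmentation \(M_q\to\Z\) sends columns of length zero to \(1\) and all others to \(0\).

For an augmented ring \(A\), let \(\Br(A)\) be the simplicial abelian group with \(\Br_p(A)=A^{\otimes p}\). Its inner faces multiply adjacent factors, its outer faces apply the augmentation, and its degeneracies insert the unit. Its homology is \(\Tor^A(\Z,\Z)\) when \(A\) is free as an abelian group.

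\begin{defn}[\cite{Roff}, Definition 5.2 and Proposition 7.9]
The \textbf{double magnitude nerve} of \(G\) is the bisimplicial abelian group \(\Br_p(M_q)\), graded by total length. The \textbf{iterated magnitude homology} \(MH_k^\ell(G)\) is the \(k\)th homology of the length \(\ell\) part of its diagonal.
\end{defn}

Roff uses the transposed metric. This reverses the simplicial direction of \(M\) and has no effect on homology.

\begin{thm}[\cite{Roff}, Theorem 7.11]\label{thm:roff}
We have \(MH_\bullet^0(G)\cong H_\bullet(G)\). For \(\ell>0\) we have \(MH_0^\ell(G)=MH_1^\ell(G)=0\), and \(MH_2^\ell(G)\) is free abelian on the conjugacy classes of indecomposable elements of norm \(\ell\).
\end{thm}

\paragraph{Conventions}
Group homology always means the homology of the discrete group, and for a complex \(D\) of \(\Gamma\)-modules \(H_k(\Gamma;D)\) is hyperhomology \cite[VII.5]{Brown}. We write \(D[n]\) for \(D\) shifted up by \(n\). For a set \(\Omega\), we write \(\Zt[\Omega]\) for the kernel of the augmentation \(\Z[\Omega]\to\Z\).

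The homology of a multisimplicial abelian group may be computed from its diagonal or from its total complex, normalized or not; these complexes are naturally chain homotopy equivalent \cite[\S\S8.3--8.5]{Weibel}. A \textbf{weak equivalence} is a map inducing an isomorphism on homology. A levelwise weak equivalence of multisimplicial abelian groups is a weak equivalence, and so is a tensor product of weak equivalences between degreewise free simplicial abelian groups.

\section{The double bar construction}\label{sec:bar}

We will need to replace the algebra attached to a normed group by simpler ones, so we work in the following generality.

\begin{defn}
A \textbf{positive Yetter--Drinfeld module} is a free abelian group \(V=\bigoplus V_g^\ell\), graded by \(g\in G\) and \(\ell>0\), with a right \(G\)-action \(v\mapsto v^h\) taking \(V_g^\ell\) to \(V_{g^h}^\ell\).

A \textbf{braided commutative algebra} is a ring \(A=\Z\oplus I\), where \(I\) is a positive Yetter--Drinfeld module and \(1\in A_e^0\). We require that \(G\) acts by ring automorphisms, that \(A_g^\ell A_h^m\subseteq A_{gh}^{\ell+m}\), and that \(ab=b\,a^h\) whenever \(b\in A_h\).
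\end{defn}

\begin{eg}
Let \(R\) be the free abelian group on \(G\), with \(g\in R_g^{|g|}\), with the conjugation action, and with product
\[x\cdot y=\begin{cases}xy&\text{if }|xy|=|x|+|y|\\0&\text{otherwise.}\end{cases}\]
This is associative, since either bracketing of \(x\cdot y\cdot z\) is nonzero exactly when \(|xyz|=|x|+|y|+|z|\). It is braided commutative because \(xy=y\,x^y\) and \(|x^y|=|x|\).

At the other extreme, any positive Yetter--Drinfeld module \(V\) gives a braided commutative algebra \(\Z\oplus V\) with \(V\cdot V=0\).
\end{eg}

Given a braided commutative algebra \(A\), put \(N(A)=\Br(A)\). Make \(N_q(A)=A^{\otimes q}\) into a ring by the braided tensor product: for \(b_i\in A_{h_i}\),
\begin{equation}\label{eq:product}
(a_1\otimes\cdots\otimes a_q)(b_1\otimes\cdots\otimes b_q)=\bigotimes_{i=1}^q a_i^{\,h_1\cdots h_{i-1}}\,b_i.
\end{equation}
The multiplication \(A\otimes A\to A\) is a ring homomorphism, because \(a_1b_1a_2^{h_1}b_2=a_1a_2b_1b_2\). It follows that \(N(A)\) is an augmented simplicial ring.

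\begin{defn}[cf.\ \cite{Bia1}, Section 5]
The \textbf{double bar construction} on \(A\) is the bisimplicial abelian group \(W_{pq}(A)=\Br_p(N_q(A))=A^{\otimes pq}\). We write \(D(A)\) for its total complex, normalized in both directions.
\end{defn}

We picture an element of \(W_{pq}(A)\) as an array with \(p\) columns and \(q\) rows. The face maps preserve its total length. They also preserve its \textbf{monodromy}, the product of the \(G\)-degrees of its entries read one column after another. Thus \(D(A)=\bigoplus D(A)_g^\ell\), and \(h\in G\) takes \(D(A)_g^\ell\) to \(D(A)_{g^h}^\ell\).

\begin{lem}\label{lem:invariance}
If a map \(A\to A'\) of braided commutative algebras induces a weak equivalence \(N(A)\to N(A')\), then it induces a weak equivalence \(W(A)\to W(A')\).
\end{lem}

\begin{proof}
For fixed \(p\), the map is the \(p\)th tensor power of \(N(A)\to N(A')\).
\end{proof}

For a Yetter--Drinfeld module \(V\), the braid group \(B_n\) acts on \(V^{\otimes n}\): the generator \(\sigma_i\) applies \(v\otimes w\mapsto w\otimes v^h\), for \(w\in V_h\), in positions \(i\) and \(i+1\). This action commutes with that of \(G\).

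The pure braid group has finite index in \(B_n\) and is an iterated extension of \(n-1\) nontrivial finitely generated free groups. So \(B_n\) is a duality group of dimension \(n-1\) \cite{BE}. In particular \(H^i(B_n;\Z B_n)=0\) for \(i\ne n-1\), and we write
\[\St_n=H^{n-1}(B_n;\Z B_n).\]

The next lemma is a version, with integer coefficients, of the comparison between bar constructions and Fox--Neuwirth cells made in \cite{ETW,Bia1}.

\begin{lem}\label{lem:braid}
For each \(n\ge1\) there is a finite complex \(F(n)\) of finitely generated free \(\Z B_n\)-modules, vanishing above degree \(2n\), with the following properties.
\begin{enumerate}
\item[(i)] \(H_j(F(n)\otimes_{B_n}L)\cong H^{2n-j}(B_n;L)\), naturally in the \(B_n\)-module \(L\).
\item[(ii)] \(D(\Z\oplus V)\cong\Z\oplus\bigoplus_{n\ge1}F(n)\otimes_{B_n}V^{\otimes n}\), naturally in \(V\) and compatibly with the gradings and the \(G\)-action.
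\item[(iii)] If \(L\) is a \(G\times B_n\)-module which is free as an abelian group, then
\[H_k(G;F(n)\otimes_{B_n}L)\cong H_{k-n-1}(G\times B_n;\St_n\otimes L).\]
\end{enumerate}
\end{lem}

\begin{proof}
Let \(\Conf_n\) be the space of \(n\)-point subsets of the open unit square. It is an oriented \(2n\)-manifold and a \(K(B_n,1)\). A configuration with \(p\) distinct abscissae and \(q\) distinct ordinates determines an \(n\)-element subset \(S\) of the \(p\times q\) grid which meets every row and column. The configurations with a given \(S\) form an open cell, the interior of \(\Delta^p\times\Delta^q\). These cells and the point at infinity give a finite CW structure on the one-point compactification of \(\Conf_n\).

Let \(F(n)\) be the cellular Borel--Moore complex of \(\Conf_n\) with local coefficients \(\Z B_n\). Then \(F(n)\otimes_{B_n}L\) computes Borel--Moore homology with coefficients in \(L\), and (i) is Poincar\'e duality.

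For (ii), the normalization of \(W_{pq}(\Z\oplus V)\) is the sum of the groups \(V^{\otimes|S|}\), over the same subsets \(S\), with factors ordered column by column. So the two complexes have the same terms, and we compare face maps.

The shear \((x,y)\mapsto(x+\epsilon y,y)\), for small \(\epsilon>0\), moves a configuration into the contractible set of configurations with distinct abscissae. This trivializes the local system over each cell, with the points ordered column by column. In both complexes, the outer faces and the faces in which two points of \(S\) collide contribute zero. Any other face merges two adjacent rows or two adjacent columns.
\begin{itemize}
\item When two rows merge, no sheared points change order, so the transport is the identity. So is the algebraic face map.
\item When two columns merge, each point of the left column passes above exactly the lower points of the right column. Take \(\sigma_i\) to be the half twist in which the left point passes above the right one. The transport then acts on the entry in row \(i\) of the left column by \(h_1\cdots h_{i-1}\), and reorders the entries by row. This is \eqref{eq:product}.
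\end{itemize}
In both complexes the signs are those of the boundary of \(\Delta^p\times\Delta^q\). This proves (ii).

By (i) with \(L=\Z B_n\), the homology of \(F(n)\) is \(\St_n\), in degree \(n+1\). So \(F(n)\otimes L\) is a complex of induced \(B_n\)-modules which is quasi-isomorphic to \((\St_n\otimes L)[n+1]\). Both sides of (iii) are therefore \(H_k(G\times B_n;F(n)\otimes L)\).
\end{proof}

\section{Hurwitz spaces}\label{sec:hurwitz}

From now on we write \(D=D(R)\). The group \(W_{pq}(R)\) has a basis of arrays of elements of \(G\), and each structure map takes an array to an array or to zero.

\begin{defn}
Let \(\ell>0\) and \(g\in G\). The arrays of length \(\ell\) and monodromy \(g\), together with a basepoint \(\infty\) standing for zero, form a pointed bisimplicial set. Its realization \(X_g^\ell\) is the \textbf{compactified Hurwitz space}, and \(\Hur_g^\ell=X_g^\ell\setminus\{\infty\}\) is the \textbf{Hurwitz space}.
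\end{defn}

The centralizer \(C(g)\) acts on \(X_g^\ell\), and the reduced cellular chain complex of \(X_g^\ell\) is \(D_g^\ell\). As in the proof of Lemma~\ref{lem:braid}, a point of \(\Hur_g^\ell\) is a finite subset of the open square with labels in \(G\setminus\{e\}\). The labels of colliding points are multiplied in \(R\), and the configuration tends to \(\infty\) if that product is zero or if a point approaches the boundary. When \(G\) is finite, \(X_g^\ell\) is a finite complex and is the one-point compactification of \(\Hur_g^\ell\).

In Bianchi's terminology, conjugation and the nonzero products in \(R\) make \(G\) a partially multiplicative quandle. Our arrays are his admissible arrays with their trivial borders removed, and \(\Hur_g^\ell\) is the part of his simplicial Hurwitz space \cite[Definition 6.13]{Bia1} with length \(\ell\) and monodromy \(g\).

\begin{thm}\label{thm:main}
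Let \(G\) be any normed group. For all \(k\ge0\) and \(\ell>0\),
\[MH_k^\ell(G)\cong H_k(G;D^\ell)\cong\bigoplus_{[g]}\widetilde H_k^{C(g)}(X_g^\ell).\]
Here the sum is over conjugacy classes, and \(\widetilde H_k^{C(g)}(X_g^\ell)=H_k(C(g);D_g^\ell)\) is reduced Borel equivariant homology.
\end{thm}

\begin{proof}
Let \(N_q\subseteq M_q\) be spanned by the columns with \(g_0=e\). The face map which deletes \(g_0\) is nonzero only when \(g_1=g_0\). So \(N\) is a simplicial subring of \(M\), and it is stable under conjugation.

Record a column of \(N\) by its increments \(a_i=g_{i-1}^{-1}g_i\). Its length is \(\sum|a_i|\), and the simplicial operators become those of \(\Br(R)\). If a second column \((g_i')\) of \(N\) has increments \(b_i\), then the entrywise product has increments
\[(g_{i-1}g'_{i-1})^{-1}g_ig'_i=a_i^{\,b_1\cdots b_{i-1}}\,b_i.\]
The lengths of the two columns add exactly when norms add in each of these products. Comparing with \eqref{eq:product}, we see that \(N\cong N(R)\) as simplicial rings with \(G\)-action.

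Next we apply the familiar description of the nerve of a semidirect product. Let \(E_n=\Z[G^{n+1}]\) be the homogeneous bar resolution of \(\Z\), with \(h\in G\) acting by left multiplication by \(h^{-1}\). For columns \(c_1,\ldots,c_n\) in \(N_n\), define
\[\Phi\bigl((c_1\otimes\cdots\otimes c_n)\otimes(u_0,\ldots,u_n)\bigr)=u_0^{-1}c_1u_1\otimes\cdots\otimes u_{n-1}^{-1}c_nu_n.\]
This is invariant under the diagonal action, so it gives a map
\[\Phi\colon(W_{nn}(R)\otimes E_n)_G\to\Br_n(M_n).\]

The map \(\Phi\) is a bijection on bases. Indeed, each orbit has a unique representative with \(u_0=e\). The preimage of \(m_1\otimes\cdots\otimes m_n\) is then found by taking \(u_j\) to be the product of the initial entries of \(m_1,\ldots,m_j\), and \(c_j=u_{j-1}m_ju_j^{-1}\).

Since translations are isometries, \(\Phi\) preserves length, and translating a column commutes with the simplicial operators of \(M\). The inner faces of the bar construction match because
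\[(u_{j-1}^{-1}c_ju_j)(u_j^{-1}c_{j+1}u_{j+1})=u_{j-1}^{-1}(c_jc_{j+1})u_{j+1}\]
in \(M\). The outer faces match because translation preserves the augmentation. For the degeneracies, inserting a unit among the \(c_j\) and repeating the corresponding \(u_j\) inserts a unit in the image. Hence \(\Phi\) is an isomorphism of simplicial abelian groups.

The Eilenberg--Zilber and normalization equivalences are natural, and so \(G\)-equivariant. The length \(\ell\) part of the domain of \(\Phi\) is therefore chain homotopy equivalent to \((D^\ell\otimes E)_G\), whose homology is \(H_\bullet(G;D^\ell)\). Finally, \(D^\ell\) is the sum over conjugacy classes of the complexes induced from the \(C(g)\)-complexes \(D_g^\ell\), and Shapiro's lemma gives the second isomorphism.
\end{proof}

The first isomorphism also holds for \(\ell=0\), where \(D^0=\Z\). In positive length the simplest summands are those of the indecomposable elements.

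\begin{cor}\label{cor:indec}
If \(s\) is indecomposable and \(|s|=\ell\), then the summand of \(MH_k^\ell(G)\) indexed by \([s]\) is \(H_{k-2}(C(s))\).
\end{cor}

\begin{proof}
Suppose \(s=x_1\cdots x_n\) with all \(x_i\ne e\) and \(\sum|x_i|=|s|\). The triangle inequality gives \(|s|=|x_1|+|x_2\cdots x_n|\) and \(|x_2\cdots x_n|=\sum_{i\ge2}|x_i|\), so \(n=1\). Thus the only nondegenerate array is the \(1\times1\) array \((s)\), and \(D_s^\ell=\Z[2]\).
\end{proof}

The third homology group is described by factorizations into two elements, in the spirit of Gomi's description of the second ordinary magnitude homology \cite{Gomi}.

\begin{defn}
Consider the pairs \((x,y)\) of non-identity elements with \(xy=g\) and \(|x|+|y|=\ell\), together with an extra symbol \(0\). Impose the equivalence relation generated by
\[(x,y)\sim(y,x^y)\qquad\text{and}\qquad(x\cdot y,z)\sim(x,y\cdot z).\]
In the second relation, \(x,y,z\) are non-identity elements with product \(g\) whose norms sum to \(\ell\), and a pair with a zero entry is read as \(0\).

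Let \(\Pi_g^\ell\) be the \(C(g)\)-set of equivalence classes not containing \(0\). Let \(\Lambda_g\) be the quotient of \(C(g)_\ab\) by the images of the stabilizers of all points of \(\Pi_g^{|g|}\).
\end{defn}

\begin{thm}\label{thm:three}
For any normed group \(G\) and any \(\ell>0\),
\[MH_3^\ell(G)\cong\bigoplus_{[g],\ |g|=\ell}\Bigl(\Lambda_g\oplus\Zt[\Pi_g^\ell/C(g)]\Bigr)\ \oplus\bigoplus_{[g],\ |g|<\ell}\Z[\Pi_g^\ell/C(g)].\]
\end{thm}

\begin{proof}
We first compute the homology of \(D\) in positive length and low degrees. Let \(\bar N\) be the augmentation ideal of \(N(R)\). Its homology vanishes in degree 0 and is \(T_q=\Tor_q^R(\Z,\Z)\) in degree \(q\ge1\).

After horizontal normalization, column \(p\) of \(W(R)\) is \(\bar N^{\otimes p}\). By the K\"unneth theorem its homology vanishes below degree \(p\), and is \(T_1^{\otimes p}\) in degree \(p\). The column spectral sequence therefore gives, in positive length,
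\[H_0(D)=H_1(D)=0,\qquad H_2(D)=T_1,\qquad H_3(D)=\mathrm{coker}(T_1\otimes T_1\to T_2),\]
the last map being the product in the homology of \(N(R)\), up to sign.

In the normalized bar complex of \(R\) we have \(\partial[x|y]=-[x\cdot y]\) and \(\partial[x|y|z]=[x|y\cdot z]-[x\cdot y|z]\). So \(T_1\) is free on the indecomposable elements. By \eqref{eq:product}, the product of the cycles \([x]\) and \([y]\) is, up to sign,
\[[x|e]\,[e|y]-[e|x]\,[y|e]=[x|y]-[y|x^y].\]
In monodromy \(g\) and length \(\ell\), the quotient of the group of 2-chains by boundaries and products is thus \(\Z[\Pi_g^\ell]\). The differential on this quotient is zero if \(|g|<\ell\), and is minus the augmentation if \(|g|=\ell\). There are no arrays at all if \(|g|>\ell\). Hence
\[H_3(D_g^\ell)=\begin{cases}\Z[\Pi_g^\ell]&|g|<\ell\\ \Zt[\Pi_g^\ell]&|g|=\ell.\end{cases}\]

Now apply Theorem~\ref{thm:main}, writing \(C=C(g)\) and \(\Pi=\Pi_g^\ell\). If \(g\) is indecomposable of norm \(\ell\), then \(\Pi\) is empty, and by Corollary~\ref{cor:indec} the summand is \(C_\ab=\Lambda_g\).

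In every other case \(D_g^\ell\) has no homology below degree 3, so the summand is \(H_0(C;H_3(D_g^\ell))\). For \(|g|<\ell\) this is \(\Z[\Pi/C]\). For \(|g|=\ell\) the set \(\Pi\) is nonempty, since no relation involves \(0\), and there is an exact sequence
\begin{equation}\label{eq:les}
H_1(C;\Zt[\Pi])\to H_1(C;\Z[\Pi])\to C_\ab\to H_0(C;\Zt[\Pi])\to\Zt[\Pi/C]\to0.
\end{equation}
By Shapiro's lemma, the second term is the sum of the abelianized stabilizers, one for each orbit. The last term is free, so \(H_0(C;\Zt[\Pi])\cong\Lambda_g\oplus\Zt[\Pi/C]\).
\end{proof}

The values of \(H_0(D)\), \(H_1(D)\) and \(H_2(D)\) found in this proof recover Theorem~\ref{thm:roff}.

\section{Magnitude homology of finite groups}\label{sec:finite}

Let \(G\) be finite. Filter \(D_g^\ell\) by the number \(n\) of non-identity entries in an array. This is a finite filtration, and passing to the associated graded complex sets all products of non-identity elements to zero. By Lemma~\ref{lem:braid}(ii), the \(n\)th graded piece is
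\begin{equation}\label{eq:gr}
F(n)\otimes_{B_n}\Z[\Theta_{n,g}^\ell],
\end{equation}
where \(\Theta_{n,g}^\ell\) is the set of \(n\)-tuples of non-identity elements with product \(g\) whose norms sum to \(\ell\).

Ordinary magnitude homology categorifies magnitude. The next theorem identifies the series categorified by the iterated theory.

\begin{thm}\label{thm:finite}
Let \(G\) be a finite normed group, and let \(b_k^\ell\) be the rank of \(MH_k^\ell(G)\). Then
\[\sum_{k,\ell}(-1)^k\,b_k^\ell\,t^\ell=\sum_{[g]}t^{|g|},\]
the conjugacy growth series of \(G\). Suppose further that the norm is the word norm of a conjugation-invariant generating set \(S\not\ni e\), and let \(\ell\ge1\) be an integer. Then \(b_k^\ell=0\) for \(k>2\ell\), and \(b_{2\ell}^\ell\) is the number of orbits of \(G\times B_\ell\) on \(S^\ell\).
\end{thm}

\begin{proof}
Length 0 contributes \(1\) to each side, so let \(\ell>0\). By Theorem~\ref{thm:main}, \(MH_\bullet^\ell(G)\otimes\Q\) is the homology of the finite complex \((D^\ell\otimes\Q)_G\). By \eqref{eq:gr} and Lemma~\ref{lem:braid}(i), its \(n\)th graded piece has Euler characteristic \(\chi(\Conf_n)\) times the number of \(G\)-orbits on \(\bigsqcup_g\Theta_{n,g}^\ell\).

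For \(n\ge2\) we have \(\chi(\Conf_n)=0\), since the ordered configuration space has a circle as a factor. For \(n=1\) we get the number of conjugacy classes of norm \(\ell\). This proves the first statement.

For a word norm, only \(n\le\ell\) occurs, and the pieces with \(n<\ell\) vanish above degree \(2\ell-2\). So \(D_g^\ell\) vanishes above degree \(2\ell\), and
\begin{equation}\label{eq:top}
H_{2\ell}(D_g^\ell)\cong H^0(B_\ell;\Z[\Theta_{\ell,g}^\ell]).
\end{equation}
This group is free on the \(B_\ell\)-orbits. Since \(\bigsqcup_g\Theta_{\ell,g}^\ell=S^\ell\), taking rational \(G\)-coinvariants finishes the proof.
\end{proof}

Now give the symmetric group \(\mathfrak S_d\), for \(d\ge2\), the word norm of the set of all transpositions, and let \(c=(1\,2\cdots d)\). Let \(\mathfrak M_{m,1}\) be the moduli space of closed Riemann surfaces of genus \(m\) with one marked point and a nonzero tangent vector there. It is a classifying space for the mapping class group of a surface with one boundary component.

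We use the following results of Bianchi, in which \(\ell=d-1+2m\).
\begin{itemize}
\item The space \(\Hur_c^\ell\) is connected \cite[Theorem 6.14 and Proposition 7.13]{Bia1}.
\item It is a topological manifold, and if \(d\ge2m\) it is homotopy equivalent to \(\mathfrak M_{m,1}\) \cite[Theorems A--C]{Bia2}.
\end{itemize}

\begin{thm}\label{thm:moduli}
Let \(m\ge0\), \(d\ge\max(2,2m)\) and \(\ell=d-1+2m\). For every \(k\), the summand of \(MH_k^\ell(\mathfrak S_d)\otimes\Z[1/d]\) indexed by \([c]\) is isomorphic to
\[H^{2\ell-k}(\mathfrak M_{m,1};\Z[1/d]).\]
\end{thm}

\begin{proof}
The set \(\Theta_{\ell,c}^\ell\) is nonempty, so the connected manifold \(\Hur_c^\ell\) has dimension \(2\ell\). By \eqref{eq:top} its top Borel--Moore homology is nonzero, so it is orientable. Poincar\'e duality gives \(H_k(D_c^\ell)\cong H^{2\ell-k}(\mathfrak M_{m,1})\).

The centralizer of \(c\) is cyclic of order \(d\), generated by \(c\). By Theorem~\ref{thm:main} it is enough to show that \(c\) acts trivially on \(H_\bullet(D_c^\ell)\otimes\Z[1/d]\).

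The full twist in \(B_n\) acts on a tuple by conjugating every entry by the product of the tuple. So \(c\) acts on \(\Z[\Theta_{n,c}^\ell]\) as a central element of \(B_n\) does, and hence acts trivially on \(H^\bullet(B_n;\Z[\Theta_{n,c}^\ell])\). By \eqref{eq:gr} and Lemma~\ref{lem:braid}(i), it follows that \(c\) acts unipotently on \(H_\bullet(D_c^\ell)\). A unipotent automorphism of a \(\Z[1/d]\)-module whose \(d\)th power is the identity is itself the identity.
\end{proof}

Since \(d\) can be chosen coprime to any given prime, all the torsion in the cohomology of \(\mathfrak M_{m,1}\) appears in this way too.

\section{Magnitude homology of geodesic groups}\label{sec:geodesic}

In this section we assume that \(|g^{-1}|=|g|\). A \textbf{geodesic} is an isometric embedding of a closed interval \([0,a]\). We write \(\Geod(g)\) for the set of geodesics from \(e\) to \(g\).

\begin{defn}
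The normed group \(G\) is \textbf{geodesic} if every \(\Geod(g)\) is nonempty. It is \textbf{non-branching} if two geodesics with the same endpoints coincide whenever they share a third point. For such a group, let
\[V=\bigoplus_{g\in G}\Zt[\Geod(g)].\]
This is a positive Yetter--Drinfeld module under conjugation, with the summand indexed by \(g\) placed in \(V_g^{|g|}\).
\end{defn}

The non-branching condition is Gomi's \cite{Gomi}. It holds in every complete connected Riemannian manifold, and so in every connected Lie group with a bi-invariant Riemannian metric. Under this condition Gomi showed that ordinary magnitude homology is concentrated in even degrees, with a basis of tuples of geodesics. To compute the iterated theory we need a refinement of his result which respects the multiplication and the action of \(G\). The proof is deferred to Appendix~\ref{sec:proof}.

\begin{thm}\label{thm:geodesic}
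Let \(G\) be a non-branching geodesic normed group. For all \(k\) and all \(\ell>0\),
\[MH_k^\ell(G)\cong\bigoplus_{n\ge1}H_{k-2n-1}\bigl(G\times B_n;\ \St_n\otimes\sgn\otimes(V^{\otimes n})^\ell\bigr),\]
where \(\sgn\) is the sign representation of \(B_n\). In particular, \(MH_k^\ell(G)\cong H_{k-3}(G;V^\ell)\) for \(k\le4\).
\end{thm}

\begin{eg}
If geodesics in \(G\) are unique, then \(V=0\) and the homology vanishes in all positive lengths.

For the circle \(G=\R/2\pi\Z\), the module \(V\) is a single copy of \(\Z\), in length \(\pi\), with trivial action. So the homology vanishes unless \(\ell\) is a multiple of \(\pi\), and for \(n\geq1\) Lemma~\ref{lem:braid} gives
\[MH_k^{n\pi}(G)\cong\bigoplus_{i+j=k}H_i\bigl(G;H^{3n-j}(B_n;\sgn)\bigr).\]

For the unit sphere \(G=SU(2)\), only \(-1\) has more than one geodesic, and \(\Geod(-1)=SU(2)/U(1)\). Hence \(MH_k^\pi(G)\cong H_{k-2}(SU(2),U(1))\), the relative homology of the discrete groups.
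\end{eg}

\begin{rmk}
The non-branching hypothesis cannot be omitted. For \(\R^2\) with the \(\ell^1\)-norm, \(W(R)\) is the tensor square of the corresponding object for \(\R\). By Lemmas~\ref{lem:invariance} and~\ref{lem:acyclic} it has no homology in positive length. Yet \(H_0(G;V^\ell)=V^\ell\) is nonzero for every \(\ell>0\).
\end{rmk}

A nonzero module can have vanishing group homology, so it is not automatic that the iterated theory sees the geometry recorded by \(V\). For compact Lie groups it does.

\begin{cor}
Let \(G\) be a nontrivial compact connected Lie group with a bi-invariant Riemannian metric, of injectivity radius \(r\) and diameter \(\delta\). Then \(MH_\bullet^\ell(G)=0\) for \(0<\ell<r\). Moreover, for \(\ell>0\),
\[MH_3^\ell(G)\oplus MH_4^\ell(G)\neq0\quad\text{if and only if}\quad r\le\ell\le\delta.\]
\end{cor}

\begin{proof}
Identify \(\Geod(g)\) with the set of vectors \(X\) in the Lie algebra such that \(\exp X=g\) and \(\|X\|=|g|\). We use standard facts about cut points \cite[Chapter 13]{dC}.

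If \(g\) has two geodesics then it is a cut point of \(e\). Conversely, a cut point has two geodesics or else is conjugate to \(e\) along some \(X\in\Geod(g)\). In the latter case \(\mathrm{ad}\,X\) has a nonzero eigenvalue in \(2\pi i\Z\). Then \(C(g)\) has larger dimension than the stabilizer of \(X\), and again there are two geodesics.

The distance to the cut point is a continuous function on the unit sphere of the Lie algebra, with minimum \(r\) and maximum \(\delta\). That sphere is connected unless \(\dim G=1\), when the function is constant. So \(V^\ell\neq0\) exactly when \(r\le\ell\le\delta\).

By Theorem~\ref{thm:geodesic} and Shapiro's lemma, it remains to prove the following. If \(\Omega=\Geod(g)\) has at least two elements and \(C=C(g)\), then \(H_0(C;\Zt[\Omega])\) and \(H_1(C;\Zt[\Omega])\) do not both vanish.

Suppose that they do. By \eqref{eq:les}, applied to \(\Omega\), the action of \(C\) is transitive, and the stabilizer \(L\) of a point \(X\in\Omega\) induces an isomorphism \(L_\ab\to C_\ab\). The group \(L\) is the centralizer of a torus in \(G\), so it is connected.

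The group \(\pi_0(C)\) is abelian. To see this, write \(G=\widetilde G/K\), with \(K\) finite and central and \(\widetilde G\) the product of a torus and a compact simply connected group. Centralizers of elements of \(\widetilde G\) are connected \cite{Borel}, so taking the commutator with a lift of \(g\) embeds \(\pi_0(C)\) in \(K\). As \(L_\ab\to C_\ab\) is surjective, \(C\) must therefore be connected.

Since \(C\) does not fix \(X\), the component \(Y\) of \(X\) in the semisimple part of the Lie algebra of \(C\) is nonzero. The elements \(\exp(tY)\) lie in the centre of \(L\), which meets \([L,L]\) in a finite group. So \(\exp(tY)\) is nontrivial in \(L_\ab\) for small \(t\neq0\). But it is trivial in \(C_\ab\), because connected semisimple Lie groups are perfect. This contradicts the injectivity of \(L_\ab\to C_\ab\).
\end{proof}

\section{Abelian groups and partially ordered groups}\label{sec:abelian}

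Let \(G\) be an abelian group with any norm. Then \(R\) is commutative and \(M\cong\Z[G]\otimes N(R)\). So the ordinary rational magnitude homology of \(G\) is the algebra \(\Q[G]\otimes T\), where \(T=\Tor^R(\Z,\Z)\otimes\Q\). Let \(P=T_+/T_+^2\) be the space of indecomposables of \(T\), graded by degree and length. We write \(\Sym\) for the free graded-commutative algebra.

\begin{thm}\label{thm:abelian}
For any abelian normed group \(G\), there are isomorphisms \(T\cong\Sym(P)\) and
\[MH_\bullet^*(G)\otimes\Q\cong H_\bullet(G;\Q)\otimes\Sym(P[1]),\]
respecting degree and length.
\end{thm}

\begin{proof}
The shuffle product and the deconcatenation coproduct make \(T\) a connected graded-commutative Hopf algebra. By Leray's theorem \cite[Theorem 7.5]{MM}, it is free on any homogeneous lift of \(P\).

Let \(K\) be the simplicial vector space which corresponds, under the Dold--Kan equivalence, to \(P\) with zero differential. Choosing representing cycles gives a map from \(K\) to the augmentation ideal of \(N(R)\otimes\Q\). This extends to a map of augmented simplicial commutative rings \(\Sym(K)\to N(R)\otimes\Q\), where \(\Sym(K)\) is formed degreewise. In characteristic zero \(\Sym\) commutes with homology, so this map is a weak equivalence.

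Hence \(W(R)\otimes\Q\) is weakly equivalent to \(\Br_p(\Sym(K_q))=\Sym(K_q^{\oplus p})\). The bisimplicial vector space \(K_q^{\oplus p}\) is the suspension of \(K\), so \(H_\bullet(D)\otimes\Q\cong\Sym(P[1])\). As \(G\) acts trivially on \(D\), the result follows from Theorem~\ref{thm:main} and the K\"unneth theorem.
\end{proof}

\begin{eg}
For \(\Z\) with its usual norm, \(R=\Z[x,y]/(xy)\). By Tate's resolution \cite{Tate}, \(P\) has two generators of degree 1 and length 1, and one of degree 2 and length 2. Therefore
\[\sum_{k,\ell}\mathrm{rank}\,MH_k^\ell(\Z)\,s^kt^\ell=\frac{(1+s)(1+s^3t^2)}{(1-s^2t)^2}.\]
\end{eg}

The other class of enriched groups whose homology Roff computed only in low degrees consists of groups with a preorder invariant under left and right translation. The nerve of such a preorder is a simplicial monoid, and iterated magnitude homology is the homology of the bar construction on its monoid ring. Roff showed that in degrees 0 and 1 this does not distinguish the preorder from the equivalence relation it generates \cite[Example 7.7]{Roff}. The same is true in every degree.

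\begin{thm}\label{thm:ordered}
Let \((G,\le)\) be a preordered group, and let \(E\) be the subgroup generated by the positive cone \(G_+=\{g\mid e\le g\}\). Then \(MH_\bullet(G,\le)\cong H_\bullet(G/E)\).
\end{thm}

\begin{proof}
The cone \(G_+\) is a submonoid closed under conjugation. So \(E\) is normal, and consists of the elements \(ab^{-1}\) with \(a,b\in G_+\). Any two elements \(ab^{-1}\) and \(a'b'^{-1}\) have the common upper bound \(aa'\). Thus \(E\), and each of its cosets, is a directed preorder, and has contractible nerve.

Comparable elements lie in the same coset. The projection from the nerve of \((G,\le)\) to the discrete group \(G/E\) is therefore a homomorphism of simplicial monoids and a weak equivalence. It induces a weak equivalence on each level of the bar construction.
\end{proof}

\appendix

\section{Proof of Theorem \ref{thm:geodesic}}\label{sec:proof}

Let \(G\) be a non-branching geodesic normed group. We will write \(R\) as the quotient of an acyclic algebra by \(V\), and deduce that \(R\) may be replaced by a simplicial algebra with zero multiplication. We use repeatedly that a 1-Lipschitz path on \([0,a]\) is a geodesic if and only if its endpoints are at distance \(a\).

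Let \(\widetilde R=\Z\oplus\widetilde I\) be the free abelian group on the geodesics starting at \(e\), with \(\widetilde I\) spanned by the non-constant ones. Place \(\Geod(g)\) in \(\widetilde R_g^{|g|}\), and let \(G\) act by conjugation. Given \(\gamma\in\Geod(g)\) and \(\eta\in\Geod(h)\), consider the path \(\gamma\) followed by the translate \(g\eta\). Define \(\gamma\eta\) to be this path if \(|gh|=|g|+|h|\), in which case it is a geodesic, and to be zero otherwise. This product is associative, and taking endpoints defines a surjective ring homomorphism \(\widetilde R\to R\) with kernel \(V\).

\begin{lem}\label{lem:cover}
The algebra \(\widetilde R\) is braided commutative, and \(V\widetilde I=\widetilde IV=0\).
\end{lem}

\begin{proof}
Let \(\gamma\in\Geod(g)\) and \(\eta\in\Geod(h)\) be non-constant, of lengths \(a\) and \(b\). We must show that \(\gamma\eta=\eta\gamma^h\). Both sides are zero unless \(|gh|=a+b\), so assume this.

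By bi-invariance, the map \((s,t)\mapsto\gamma(s)\eta(t)\) is 1-Lipschitz for the \(\ell^1\)-metric on \([0,a]\times[0,b]\). So it takes every monotone staircase from \((0,0)\) to \((a,b)\) to a geodesic from \(e\) to \(gh\). The two staircases around the boundary give \(\gamma\eta\) and \(\eta\gamma^h\). The staircase which turns at \((a/2,0)\) and \((a/2,b)\) shares an interior point with each of them. By the non-branching condition, all three geodesics coincide.

Now let \(\gamma'\) be another element of \(\Geod(g)\). The products \(\gamma\eta\) and \(\gamma'\eta\) are either both zero, or both geodesics from \(e\) to \(gh\) through the interior point \(g\). In either case they are equal. So \(V\widetilde I=0\), and likewise \(\widetilde IV=0\).
\end{proof}

\begin{lem}\label{lem:acyclic}
The augmentation \(N(\widetilde R)\to\Z\) is a weak equivalence.
\end{lem}

\begin{proof}
In length \(\ell>0\), the normalized bar complex has a basis of tuples \([\gamma_1|\cdots|\gamma_q]\) of non-constant geodesics. Concatenating their translates identifies such a tuple with a pair \((c,J)\). Here \(c\colon[0,\ell]\to G\) is a 1-Lipschitz path starting at \(e\), and \(J\subset(0,\ell)\) is a finite set which is \emph{admissible}, meaning that it cuts \(c\) into geodesics.

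The differential fixes \(c\). It is the alternating sum of the sets obtained by deleting one point of \(J\), with inadmissible sets read as zero. So we may fix \(c\), and consider a cycle involving only subsets of a finite set \(J_0\).

If \(t\in J_0\cup\{\ell\}\) satisfies \(d(c(0),c(t))<t\), then for all small \(\epsilon>0\),
\[d(c(\epsilon),c(t))\le\epsilon+d(c(0),c(t))<t-\epsilon.\]
Choose \(\epsilon\) smaller than every element of \(J_0\cup\{\ell\}\), and small enough for this to hold for every such \(t\). Then a set \(J\subseteq J_0\) is admissible if and only if \(J\cup\{\epsilon\}\) is. The subcomplex spanned by the admissible subsets of \(J_0\cup\{\epsilon\}\) is therefore the cone of an identity map. It is acyclic and contains our cycle, which is thus a boundary.
\end{proof}

We can now prove the theorem, which we restate.

\begin{thmgeo}
Let \(G\) be a non-branching geodesic normed group. For all \(k\) and all \(\ell>0\),
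\[MH_k^\ell(G)\cong\bigoplus_{n\ge1}H_{k-2n-1}\bigl(G\times B_n;\ \St_n\otimes\sgn\otimes(V^{\otimes n})^\ell\bigr).\]
In particular, \(MH_k^\ell(G)\cong H_{k-3}(G;V^\ell)\) for \(k\le4\).
\end{thmgeo}

\begin{proof}
All the maps below are \(G\)-equivariant and preserve length. Let
\[A_r=\widetilde R\times_R\cdots\times_R\widetilde R\qquad(r+1\text{ factors})\]
be the \v Cech nerve of \(\widetilde R\to R\). By Lemma~\ref{lem:cover} it is a simplicial braided commutative algebra. Since \(\widetilde R\to R\) is surjective, \(A_\bullet\to R\) is a weak equivalence of degreewise free simplicial abelian groups. So is each of its tensor powers, and hence
\[W(A_\bullet)\to W(R)\]
is a weak equivalence.

By Lemma~\ref{lem:cover}, the diagonal copy of \(\widetilde I\) is an ideal in \(A_r\). The quotient is the algebra \(\Z\oplus K_r\) with zero multiplication on \(K_r\), where \(K_r\) is the quotient of \(V^{\oplus(r+1)}\) by the diagonal copy of \(V\). The simplicial abelian group \(r\mapsto V^{\oplus(r+1)}\) is acyclic. So the homology of \(K_\bullet\) is \(V\), concentrated in degree 1.

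For fixed \(r\) we can write \(A_r=\Z\oplus\widetilde I\oplus K_r\), where the last summand annihilates everything of positive length. Let \(B\) be the normalized bar complex of \(\widetilde R\). The normalized bar complex of \(A_r\) is then
\[\bigoplus_{n\ge0}B\otimes(K_r[1]\otimes B)^{\otimes n},\]
and its map to the normalized bar complex of \(\Z\oplus K_r\) is induced by \(B\to\Z\). That map is a quasi-isomorphism by Lemma~\ref{lem:acyclic}. By Lemma~\ref{lem:invariance},
\[W(A_\bullet)\to W(\Z\oplus K_\bullet)\]
is a weak equivalence too.

By Lemma~\ref{lem:braid}(ii), the complex \(D^\ell\) is therefore quasi-isomorphic to the total complex of
\[\bigoplus_{n\ge1}F(n)\otimes_{B_n}(K_\bullet^{\otimes n})^\ell.\]
The Eilenberg--Zilber shuffle map identifies the homology of \(K_\bullet^{\otimes n}\) with \(V^{\otimes n}\), concentrated in degree \(n\). That map is natural, and commutes with permutations of the factors up to the Koszul sign. As \(V\) sits in degree 1, each \(\sigma_i\) acts on this homology as minus its action on \(V^{\otimes n}\). So the chain complex of \(K_\bullet^{\otimes n}\) is quasi-isomorphic, as a complex of \(G\times B_n\)-modules, to \((\sgn\otimes V^{\otimes n})[n]\).

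Tensoring with the free complex \(F(n)\) preserves quasi-isomorphisms. Theorem~\ref{thm:main} now gives
\[MH_k^\ell(G)\cong\bigoplus_{n\ge1}H_{k-n}\bigl(G;F(n)\otimes_{B_n}(\sgn\otimes V^{\otimes n})^\ell\bigr),\]
and Lemma~\ref{lem:braid}(iii) turns this into the stated formula. For \(k\le4\) only \(n=1\) contributes, and then \(B_1\) is trivial and \(\St_1=\Z\).
\end{proof}

\end{document}
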